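\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks,unicode]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\Fb}{\overline{\mathbb F}_q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\ord}{ord}

\title[Points of subexponential order]{Points of subexponential order and a disproof of Poonen's conjecture over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let \(X\) be a subvariety of a semiabelian variety over \(\F_q\). Poonen conjectured that a point of \(X\) of degree \(n\) has order at least \(q^{cn}\), unless it lies on a translate of a positive-dimensional semiabelian subvariety contained in \(X\). We prove that the conjecture is false over every finite field, already for the line \(x+y=1\) in \(\Gm^2\). For infinitely many \(n\), this line has a point of degree \(n\) and order at most \(q^{7\sqrt n}\). For each \(\varepsilon>0\), it has a point of order at most \(q^{\varepsilon n}\) in almost every degree \(n\). The first examples are cross-ratios of four elements of pairwise coprime degrees: a cross-ratio generates the full compositum, while each of its factors lies in a much smaller field. We also disprove the conjecture for every rational curve that is not a translate of a subtorus, for Fermat curves, and for subvarieties of abelian varieties. In higher dimension, no lower bound \(\exp(n^c)\) holds with \(c>0\) independent of the variety.
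\end{abstract}
\maketitle

\section{Introduction}\label{sec:1}

Throughout, \(q\) is a prime power, and all finite fields lie in one algebraic closure \(\Fb\). Let \(A\) be a semiabelian variety over \(\F_q\), that is, an extension of an abelian variety by a torus. Every point \(P\in A(\Fb)\) is torsion. Define its degree and its order by
\begin{equation}\label{eq:1}
\deg P=[\F_q(P):\F_q],\qquad \ord P=\min\{m\ge1: mP=0\}.
\end{equation}
In \(\Gm^r\) we use multiplicative notation, so the order of a point is the least common multiple of the multiplicative orders of its coordinates. Counting points gives \(\ord P\le q^{O(\deg P)}\). Poonen conjectured a lower bound of the same exponential form for points on a subvariety, away from the cosets that it contains. We prove that this fails for a line in the two-dimensional torus.

\begin{theorem}[Subexponential order on a line]\label{thm:1.1}
Let \(n_1,n_2,n_3,n_4>1\) be pairwise coprime, and let \(n=n_1n_2n_3n_4\). There is \(x\in\Fb\) of degree \(n\) over \(\F_q\) such that
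\begin{equation}\label{eq:2}
\ord(x,1-x)\quad\text{divides}\quad\prod_{1\le i<j\le4}\bigl(q^{n_in_j}-1\bigr).
\end{equation}
In particular, for infinitely many \(n\), there is \(x\) of degree \(n\) with
\begin{equation}\label{eq:3}
\ord(x,1-x)\le q^{7\sqrt n}.
\end{equation}
\end{theorem}

There is no restriction on the characteristic, and the sequence of degrees in \eqref{eq:3} does not depend on \(q\). For example, the degrees \(7,8,9,11\) give a generator \(x\) of the field with \(2^{5544}\) elements such that \(x\) and \(1-x\) lie in one multiplicative subgroup of order less than \(2^{455}\).

The failure is not confined to a sparse sequence of degrees. By Corollary~\ref{thm:3.3}, for every \(\varepsilon>0\), the inequality \(\ord(x,1-x)\le q^{\varepsilon n}\) has a solution of degree \(n\) for a set of integers \(n\) of natural density one.

\subsection{The conjecture and earlier work}\label{sec:1.1}

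For a closed subvariety \(X\subseteq A\), let \(Z(X)\) be the union of all translates of positive-dimensional semiabelian subvarieties, over \(\Fb\), that are contained in \(X\). Poonen's conjecture, recorded by Voloch \cite{Voloch}, asserts that there is \(c=c(A,X)>0\) such that
\begin{equation}\label{eq:4}
\ord P\ge\bigl(\#\F_q(P)\bigr)^c=q^{c\deg P}
\end{equation}
for every nonzero \(P\in X(\Fb)\setminus Z(X)\). For the line
\[
 L=\{(x,y)\in\Gm^2:x+y=1\},
\]
the set \(Z(L)\) is empty; see Lemma~\ref{thm:2.3}. Hence \eqref{eq:3} contradicts \eqref{eq:4}, whatever the value of \(c\).

Earlier work on the conjecture concerns lower bounds. Voloch \cite{Voloch} treats absolutely irreducible plane curves under a mild condition on the defining polynomial. For every \(\varepsilon>0\), he obtains \(\delta>0\) such that a point \((x,y)\) on the curve, with \(x\) of sufficiently large degree \(n\), satisfies
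\[
 \ord x\ge n^{2-\varepsilon}\qquad\text{or}\qquad
 \ord y\ge\exp\bigl(\delta(\log n)^2\bigr).
\]
Stronger bounds are known for special points. Suppose that \(r\) is prime, \(q\) is a primitive root modulo \(r\), and \(\zeta\) is a primitive \(r\)th root of unity. Then the Gauss period \(\zeta+\zeta^{-1}\) has order at least \(\exp(c\sqrt r)\), by work of von zur Gathen and Shparlinski \cite{GS}, sharpened by Ahmadi, Shparlinski, and Voloch \cite{ASV}. Theorem~\ref{thm:1.1} shows that no bound valid for all points of \(L\) can exceed this square-root scale in the exponent.

Chang \cite{Chang}, Chang, Kerr, Shparlinski, and Zannier \cite{CKSZ}, and Kerr, Mello, and Shparlinski \cite{KMS} study a related problem in which a variety in characteristic zero is reduced modulo a growing prime \(p\). They prove, among other results, that for almost all \(p\) the orders are at least a fixed power of \(p\), apart from boundedly many points. Our examples are consistent with all of these theorems. The statement refuted here is \eqref{eq:4}, in which the ground field is fixed and the degree grows.

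\subsection{Other varieties and the proof mechanism}\label{sec:1.2}

The line is not an isolated exception. The next theorem applies to every rational curve in a semiabelian variety.

\begin{theorem}[Rational curves]\label{thm:1.2}
Let \(S\subset\PP^1(\Fb)\) have \(t\ge3\) elements, and let \(\varphi:\PP^1\setminus S\to A\) be a nonconstant morphism over \(\Fb\). Put \(\theta=1/2\) if \(t=3\), and \(\theta=1-1/t\) if \(t\ge4\). There is a constant \(C\) such that the image of \(\varphi\) contains points \(P\) of arbitrarily large degree with
\begin{equation}\label{eq:5}
\ord P\le q^{C(\deg P)^\theta}.
\end{equation}
\end{theorem}

Thus \eqref{eq:4} fails for every \(X\) containing such a curve that meets \(Z(X)\) in only finitely many points. The bound passes to inverse images under isogenies, which gives counterexamples of arbitrarily large genus in Corollary~\ref{thm:4.2}. In higher dimension, the exponent can be made arbitrarily small.

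\begin{theorem}[Higher-dimensional varieties]\label{thm:1.3}
Let \(r\ge1\).
\begin{enumerate}
\item The hyperplane \(H_r=\{z_1+\cdots+z_{r+1}=1\}\subset\Gm^{r+1}\) contains points \(P\notin Z(H_r)\) of arbitrarily large degree with
\begin{equation}\label{eq:6}
\ord P\le q^{24r(\deg P)^{1/(2r)}}.
\end{equation}
\item Let \(\dim A=g\), and let \(Y\subset A\) be a closed, geometrically irreducible curve over \(\F_q\) that is not a translate of a semiabelian subvariety over \(\Fb\). Then \(Z(Y^r)\) is empty, and \(Y^r\subset A^r\) contains points \(P\) of arbitrarily large degree with
\begin{equation}\label{eq:7}
\ord P\le q^{6gr(\deg P)^{1/r}}.
\end{equation}
\item If, in addition, \(A\) is a geometrically simple abelian variety and \(r<g\), the conclusions of part \textup{(2)} also hold for the \(r\)-fold sum \(Y+\cdots+Y\subset A\).
\end{enumerate}
\end{theorem}

All of the constructions use one observation. Degrees multiply in a compositum of extensions of coprime degrees. By contrast, the logarithm of the order of a product is at most the sum of the logarithms of the orders of its factors. It is therefore enough to find a point that depends on several parameters and factors into pieces, each depending on only some of them.

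For a product of varieties, such a factorization is immediate. For a curve, the point is determined by one coordinate, and the factorization must come from an identity. On \(L\) we use
\begin{equation}\label{eq:8}
(a-b)(c-d)+(a-d)(b-c)=(a-c)(b-d).
\end{equation}
Each of the six factors involves two parameters, while the ratio of any two of the three products depends on all four.

Identity \eqref{eq:8} is classical. Together with its three-parameter form, known as Siegel's identity, it is a standard source of solutions of unit equations; compare Lenstra's use of units with unit differences \cite{Lenstra}. The new step is to take the parameters in finite fields of coprime degrees and compare the degree of the resulting solution with its order.

\subsection{Significance and scope}\label{sec:1.3}

Inequality \eqref{eq:4} says that a point of order \(M\) outside \(Z(X)\) has degree \(O(\log M)\). On a line, the degree can be at least \((\log_qM)^2/49\). On a hyperplane of sufficiently large dimension, it can exceed any prescribed power of \(\log M\).

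The examples also rule out several natural repairs of the conjecture. It remains false if \(X\) is required to be a curve, if \(X\) is required to be a curve of large genus, or if \(A\) is required to be an abelian variety. It also remains false after a set of degrees of density zero is discarded. Finally, Theorem~\ref{thm:1.3} excludes a lower bound \(\exp((\deg P)^c)\) with an absolute exponent \(c>0\).

We do not determine the least possible order of a point of degree \(n\) on \(L\). Nor do we decide \eqref{eq:4} for points of prime degree, or for curves in abelian varieties. The proofs for the line are elementary. Elsewhere we use Chebyshev's estimate for primes, the Weil bounds, and the fact that a rational curve has no nonconstant map to an abelian variety.

\section{Degrees, orders, and cosets}\label{sec:2}

\subsection{Recovering the degree}\label{sec:2.1}

For every \(d\ge1\), there is an element of degree exactly \(d\) over \(\F_q\). The compositum of \(\F_{q^d}\) and \(\F_{q^e}\) has degree \(\operatorname{lcm}(d,e)\). In particular, an element of degree \(d>1\) does not lie in a field of degree coprime to \(d\).

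\begin{lemma}[Degree recovery]\label{thm:2.1}
Let \(n_1,\ldots,n_t>1\) be pairwise coprime, with product \(n\), and let \(a_i\) have degree \(n_i\) over \(\F_q\). Suppose that \(z\in\F_{q^n}\) and that, for each \(i\),
\begin{equation}\label{eq:9}
z=\frac{\alpha_ia_i+\beta_i}{\gamma_ia_i+\delta_i},\qquad
 \alpha_i,\beta_i,\gamma_i,\delta_i\in\F_{q^{n/n_i}},\qquad
 \alpha_i\delta_i-\beta_i\gamma_i\ne0.
\end{equation}
Then \(z\) has degree \(n\).
\end{lemma}

\begin{proof}
Let \(d\) be the degree of \(z\), so that \(d\mid n\). Inverting the fractional linear transformation in \eqref{eq:9} gives \(a_i\in\F_{q^{n/n_i}}(z)\). Hence
\[
 n_i\mid\operatorname{lcm}(d,n/n_i).
\]
Since \(n_i\) is coprime to \(n/n_i\), it divides \(d\). This holds for every \(i\), so \(n\mid d\).
\end{proof}

For each fixed \(t\) and all sufficiently large \(m\), Chebyshev's estimate supplies \(t\) distinct primes in \([m,2m]\). We use these primes as the degrees \(n_i\) when the constant in an exponent is unimportant.

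\subsection{Products of elements of small fields}\label{sec:2.2}

\begin{lemma}[Order bound]\label{thm:2.2}
Let \(u_j\in\F_{q^{d_j}}^\times\) for \(1\le j\le s\). If each coordinate of \(P\in\Gm^r(\Fb)\) is a product of integer powers of \(u_1,\ldots,u_s\), then
\begin{equation}\label{eq:10}
\ord P\quad\text{divides}\quad\prod_{j=1}^s\bigl(q^{d_j}-1\bigr).
\end{equation}
In particular, \(\ord P\le q^{d_1+\cdots+d_s}\).
\end{lemma}

\begin{proof}
If \(M\) is the product in \eqref{eq:10}, then \(u_j^M=1\) for every \(j\). Thus the \(M\)th power of each coordinate of \(P\) is one.
\end{proof}

\subsection{The exceptional locus of a hyperplane}\label{sec:2.3}

The following description is standard. We include the proof because the counterexamples must lie outside the exceptional locus.

\begin{lemma}[Vanishing subsums]\label{thm:2.3}
If \((z_1,\ldots,z_{r+1})\in Z(H_r)\), then \(\sum_{i\in I}z_i=0\) for some nonempty \(I\subseteq\{1,\ldots,r+1\}\). In particular, \(Z(L)\) is empty.
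\end{lemma}

\begin{proof}
A positive-dimensional subtorus contains a nontrivial one-parameter subgroup. Hence there are integers \(e_1,\ldots,e_{r+1}\), not all zero, such that
\[
 \sum_{i=1}^{r+1}z_iT^{e_i}=1
\]
as Laurent polynomials. Choose a nonzero exponent \(e\) that occurs, and take \(I=\{i:e_i=e\}\). Comparing coefficients of \(T^e\) gives the first assertion.

For \(L=H_1\), the nonempty subsums are \(x\), \(y\), and \(x+y=1\). None is zero.
\end{proof}

\section{Cross-ratios and the line}\label{sec:3}

\subsection{Four parameters}\label{sec:3.1}

\begin{lemma}[Cross-ratios of coprime degrees]\label{thm:3.1}
Let \(a,b,c,d\) have pairwise coprime degrees \(n_1,n_2,n_3,n_4>1\), respectively, and put
\begin{equation}\label{eq:11}
x=\frac{(a-b)(c-d)}{(a-c)(b-d)}.
\end{equation}
Then \(x\) has degree \(n=n_1n_2n_3n_4\), and \eqref{eq:2} holds.
\end{lemma}

\begin{proof}
The four parameters have different degrees, so they are distinct. Thus \(x\) is a well-defined nonzero element of \(\F_{q^n}\). Expanding gives
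\[
 (a-c)(b-d)-(a-b)(c-d)=ab+cd-ac-bd=(a-d)(b-c).
\]
Therefore
\begin{equation}\label{eq:12}
1-x=\frac{(a-d)(b-c)}{(a-c)(b-d)},
\end{equation}
which is also nonzero. The difference of the \(i\)th and \(j\)th parameters lies in \(\F_{q^{n_in_j}}^\times\), and only these six differences occur in \eqref{eq:11} and \eqref{eq:12}. Lemma~\ref{thm:2.2} proves \eqref{eq:2}.

It remains to compute the degree. As a function of \(a\), \(b\), \(c\), or \(d\), the element \(x\) is respectively
\[
 \frac{a-b}{a-c},\qquad
 \frac{a-b}{b-d},\qquad
 \frac{c-d}{a-c},\qquad
 \frac{c-d}{b-d},
\]
multiplied by a nonzero element of the field generated by the other three parameters. Each displayed expression is fractional linear in the selected parameter. Up to sign, the four determinants are \(b-c\), \(a-d\), \(a-d\), and \(b-c\). They are nonzero, so Lemma~\ref{thm:2.1} gives \(\deg x=n\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1.1}]
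The first assertion is Lemma~\ref{thm:3.1}. For the second, take
\begin{equation}\label{eq:13}
(n_1,n_2,n_3,n_4)=(6m+1,\,6m+2,\,6m+3,\,6m+5),\qquad m\ge1.
\end{equation}
The differences of these integers lie between one and four. Only one of the four integers is even, and only one is divisible by three. Hence they are pairwise coprime.

Consider one of the three partitions of \(\{1,2,3,4\}\) into pairs \(\{i,j\}\) and \(\{k,l\}\), labelled so that \(n_in_j\ge n_kn_l\). Then
\[
 n_in_j+n_kn_l=\bigl(\rho+\rho^{-1}\bigr)\sqrt n,\qquad
 \rho^2=\frac{n_in_j}{n_kn_l},
\]
and
\[
 1\le\rho^2\le\frac{(6m+3)(6m+5)}{(6m+1)(6m+2)}\le\frac{99}{56}<2.
\]
Summing over the three partitions yields
\[
 \sum_{i<j}n_in_j\le3\left(\sqrt2+\frac1{\sqrt2}\right)\sqrt n<7\sqrt n.
\]
Together with \eqref{eq:2}, this proves \eqref{eq:3}.
\end{proof}

Since \(\rho\to1\) as \(m\to\infty\), the constant seven can be replaced by \(6+o(1)\) along \eqref{eq:13}.

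\subsection{Almost all degrees}\label{sec:3.2}

Sending one parameter to infinity gives a weaker exponent under a weaker condition on the degree.

\begin{lemma}[Three parameters]\label{thm:3.2}
Let \(n=n_1n_2n_3\), with \(n_1,n_2,n_3>1\) pairwise coprime. There is \(x\) of degree \(n\) such that
\begin{equation}\label{eq:14}
\ord(x,1-x)\le q^{n(1/n_1+1/n_2+1/n_3)}.
\end{equation}
\end{lemma}

\begin{proof}
Choose \(a,b,c\) of degrees \(n_1,n_2,n_3\), and put \(x=(a-b)/(a-c)\). Then \(1-x=(b-c)/(a-c)\). The three differences lie in fields of degrees \(n/n_3\), \(n/n_2\), and \(n/n_1\), so Lemma~\ref{thm:2.2} gives \eqref{eq:14}.

The element \(x\) is fractional linear in each of \(a,b,c\). Up to sign, the determinants are \(b-c\), \(a-c\), and \(a-b\). Lemma~\ref{thm:2.1} now gives \(\deg x=n\).
\end{proof}

\begin{corollary}[Failure in almost every degree]\label{thm:3.3}
For every \(\varepsilon>0\), the set of integers \(n\) for which \(L\) has a point of degree \(n\) and order at most \(q^{\varepsilon n}\) has natural density one.
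\end{corollary}

\begin{proof}
Put \(B=3/\varepsilon\). If \(n\) has three distinct prime factors greater than \(B\), distribute its maximal prime-power divisors among three groups, placing one of these primes in each group. This gives pairwise coprime factors \(n_1,n_2,n_3>B\) with product \(n\). The exponent in \eqref{eq:14} is then at most \(\varepsilon n\).

Now fix \(R>B\). By the Chinese remainder theorem, the integers divisible by at most two primes in \((B,R]\) have density
\[
 \Pr\left(\sum_{B<p\le R}\xi_p\le2\right),
\]
where the \(\xi_p\) are independent Bernoulli variables with means \(1/p\). The mean of this sum tends to infinity with \(R\), and its variance is at most its mean. Chebyshev's inequality shows that the displayed probability tends to zero. Hence the remaining integers have upper density zero.
\end{proof}

\section{Rational curves and isogenies}\label{sec:4}

\subsection{An arbitrary set of punctures}\label{sec:4.1}

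For more than three punctures, we replace the cross-ratio by a weighted mean. Its difference from each puncture has a numerator that omits one parameter.

\begin{lemma}[Weighted means]\label{thm:4.1}
Let \(t\ge3\), and let \(\lambda_1,\ldots,\lambda_t\in\F_Q\) be distinct. Let \(a_1,\ldots,a_t\) have pairwise coprime degrees \(n_1,\ldots,n_t>1\) over \(\F_Q\), with product \(n\). Put
\begin{equation}\label{eq:15}
D=\sum_{i=1}^ta_i,\qquad
 z=\frac1D\sum_{i=1}^t\lambda_ia_i,\qquad
 u_j=\sum_{i\ne j}(\lambda_i-\lambda_j)a_i.
\end{equation}
Then \(D\ne0\), the element \(z\) has degree \(n\) over \(\F_Q\), and
\begin{equation}\label{eq:16}
z-\lambda_j=\frac{u_j}D,\qquad u_j\in\F_{Q^{n/n_j}}^\times
 \qquad(1\le j\le t).
\end{equation}
\end{lemma}

\begin{proof}
The elements \(a_i\) are linearly independent over \(\F_Q\). Otherwise some \(a_i\) would lie in \(\F_{Q^{n/n_i}}\), whose degree is coprime to \(n_i\). Thus \(D\) and all the \(u_j\) are nonzero. Equation \eqref{eq:16} follows directly from \eqref{eq:15}, since \(u_j\) does not involve \(a_j\).

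Fix \(j\), and write \(\beta=\sum_{i\ne j}\lambda_ia_i\) and \(\delta=\sum_{i\ne j}a_i\). Both belong to \(\F_{Q^{n/n_j}}\), and
\[
 z=\frac{\lambda_ja_j+\beta}{a_j+\delta},\qquad
 \lambda_j\delta-\beta=-u_j\ne0.
\]
Apply Lemma~\ref{thm:2.1} over \(\F_Q\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1.2}]
Write \(U=\PP^1\setminus S\), and let \(T\) be the maximal torus of \(A\). The composite \(U\to A\to A/T\) is constant, because \(A/T\) is an abelian variety and \(U\) is rational; see \cite[Section 3]{Milne}. Thus
\[
 \varphi=P_0+\psi,\qquad P_0\in A(\Fb),\qquad \psi:U\to T.
\]
Over \(\Fb\), identify \(T\) with \(\Gm^r\). The coordinates \(f_1,\ldots,f_r\) of \(\psi\) are units on \(U\), and at least one is nonconstant. Let \(b\) be the degree of a nonconstant coordinate as a rational function. Every fiber of \(\varphi\) has at most \(b\) points.

Choose the coordinate on \(\PP^1\) so that \(S=\{0,1,\infty\}\) if \(t=3\), and so that \(S=\{\lambda_1,\ldots,\lambda_t\}\) does not contain \(\infty\) if \(t\ge4\). Fix an extension \(\F_Q\) of \(\F_q\) over which all of these data, including the individual points of \(S\), are defined. We first find \(z\in U(\Fb)\), of arbitrarily large degree \(n\) over \(\F_Q\), such that
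\begin{equation}\label{eq:17}
\ord\psi(z)\le Q^{C_0n^\theta},
\end{equation}
where \(C_0\) depends only on \(t\).

If \(t=3\), every coordinate has the form \(\kappa z^e(1-z)^{e'}\), with \(\kappa\in\F_Q^\times\). Apply Theorem~\ref{thm:1.1} over \(\F_Q\). The product in \eqref{eq:2}, with \(Q\) in place of \(q\), is divisible by \(Q-1\). It therefore annihilates \(\psi(z)\), and \eqref{eq:17} holds with \(C_0=7\).

If \(t\ge4\), every coordinate has the form
\[
 f(z)=\kappa\prod_{j=1}^t(z-\lambda_j)^{e_j},\qquad
 \kappa\in\F_Q^\times,\qquad \sum_{j=1}^te_j=0.
\]
The last condition holds because \(f\) has neither a zero nor a pole at infinity. Apply Lemma~\ref{thm:4.1} with distinct primes \(n_1,\ldots,n_t\in[m,2m]\). The denominator in \eqref{eq:16} cancels, leaving
\[
 f(z)=\kappa\prod_{j=1}^tu_j^{e_j}.
\]
Consequently the order of \(\psi(z)\) divides \(\prod_j(Q^{n/n_j}-1)\). Since \(n\le(2m)^t\), we have \(n/n_j\le n/m\le2n^{1-1/t}\). Thus \eqref{eq:17} holds with \(C_0=2t\).

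In both cases, put \(P=\varphi(z)\), and let \(d\) be its degree over \(\F_Q\). Then \(d\mid n\). The \(n/d\) conjugates of \(z\) over \(\F_{Q^d}\) all lie in the fiber above \(P\), so \(n/d\le b\). Hence
\[
 \deg P\ge d\ge\frac nb,\qquad
 \ord P\le(\ord P_0)\,Q^{C_0n^\theta}.
\]
The quantities \(b\), \(Q\), and \(\ord P_0\) are fixed. This proves \eqref{eq:5}, and the degrees tend to infinity.
\end{proof}

\subsection{Curves of large genus}\label{sec:4.2}

Let \(\pi:A'\to A\) be an isogeny of degree \(e\) over \(\F_q\). If \(\pi(P')=P\), then
\begin{equation}\label{eq:18}
\deg P'\ge\deg P,\qquad \ord P'\le e\ord P.
\end{equation}
Indeed, \(P\) is defined over \(\F_q(P')\), and \((\ord P)P'\) lies in the kernel of \(\pi\). Bounds of the form \eqref{eq:5} therefore pass to inverse images, after increasing \(C\).

\begin{corollary}[Fermat curves]\label{thm:4.2}
Let \(d\ge1\) be coprime to \(q\), and let \(X_d\subset\Gm^2\) be the curve \(u^d+v^d=1\). Then \(Z(X_d)\) is empty, and \(X_d\) contains points \(P\) of arbitrarily large degree with
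\[
 \ord P\le d\,q^{7\sqrt{\deg P}}.
\]
\end{corollary}

\begin{proof}
The isogeny \(\pi(u,v)=(u^d,v^d)\) satisfies \(\pi^{-1}(L)=X_d\). A translate of a positive-dimensional subtorus in \(X_d\) would map onto one in \(L\), contradicting Lemma~\ref{thm:2.3}.

Take inverse images of the points in \eqref{eq:3}. Their degrees do not decrease, by \eqref{eq:18}. Their orders increase by a factor of at most \(d\), since \(d\) annihilates the kernel of \(\pi\).
\end{proof}

The projective closure of \(X_d\) is smooth of genus \((d-1)(d-2)/2\). Thus a lower bound on the genus does not restore the conjecture for curves in tori.

\section{Smaller exponents in higher dimension}\label{sec:5}

\subsection{Hyperplanes}\label{sec:5.1}

\begin{proof}[Proof of Theorem~\ref{thm:1.3}\textup{(1)}]
Choose \(4r\) distinct primes in \([m,2m]\), and divide them into \(r\) groups of four. Lemma~\ref{thm:3.1} gives elements \(x_1,\ldots,x_r\) whose degrees \(N_1,\ldots,N_r\) are the products of the primes in the respective groups. With \(y_i=1-x_i\), it also gives
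\[
 \ord(x_i,y_i)\le q^{6(2m)^2}=q^{24m^2}.
\]
Define \(P=(z_1,\ldots,z_{r+1})\) by
\begin{equation}\label{eq:19}
z_i=y_1\cdots y_{i-1}x_i\quad(1\le i\le r),\qquad
 z_{r+1}=y_1\cdots y_r.
\end{equation}
All coordinates are nonzero. Summing from the last coordinate gives
\[
 z_i+\cdots+z_{r+1}=y_1\cdots y_{i-1}\qquad(1\le i\le r+1).
\]
In particular, \(P\in H_r\), and \(x_i=z_i/(z_i+\cdots+z_{r+1})\) for \(i\le r\). Therefore \(\F_q(P)=\F_q(x_1,\ldots,x_r)\), and
\[
 \deg P=N_1\cdots N_r\ge m^{4r},\qquad
 \ord P\le\prod_{i=1}^r\ord(x_i,y_i)\le q^{24rm^2}.
\]
This proves \eqref{eq:6}.

Suppose that \(P\in Z(H_r)\). By Lemma~\ref{thm:2.3}, some nonempty subsum of its coordinates vanishes. This subsum has at least two terms, so its least index \(i\) satisfies \(i\le r\). Dividing by \(y_1\cdots y_{i-1}\) gives
\[
 x_i+(1-x_i)w=0,\qquad w\in\F_q(x_{i+1},\ldots,x_r),
\]
where the field is \(\F_q\) if \(i=r\). The value \(w=1\) is impossible. Hence \(x_i=w/(w-1)\) lies in a field of degree coprime to \(N_i\), a contradiction.
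\end{proof}

\subsection{Products and sums of curves}\label{sec:5.2}

We use two standard consequences of the Weil bounds. First, a fixed geometrically irreducible curve over \(\F_q\) has \(q^d+O(q^{d/2})\) points over \(\F_{q^d}\). It consequently has a point of degree \(d\) for every sufficiently large prime \(d\). Second, a semiabelian variety of dimension \(g\) satisfies
\begin{equation}\label{eq:20}
\#A(\F_{q^d})\le\bigl(q^{d/2}+1\bigr)^{2g}\le(4q^d)^g\le q^{3gd}.
\end{equation}
For the abelian quotient, the first inequality is the Weil bound \cite[Section 19]{Milne}. A torus of dimension \(s\) has at most \((q^d+1)^s\) points over \(\F_{q^d}\). Multiplying the two estimates gives \eqref{eq:20}.

\begin{proof}[Proof of Theorem~\ref{thm:1.3}\textup{(2)--(3)}]
Suppose that \(Y^r\) contains a translate of a positive-dimensional semiabelian subvariety. Its image under some coordinate projection has positive dimension. That image is a translate of a semiabelian subvariety of \(A\) contained in \(Y\), so it equals \(Y\). This is excluded by hypothesis. Thus \(Z(Y^r)\) is empty.

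For large \(m\), choose distinct primes \(n_1,\ldots,n_r\in[m,2m]\) and points \(P_i\in Y(\Fb)\) of degrees \(n_i\). Put \(n=n_1\cdots n_r\). The point \((P_1,\ldots,P_r)\) has degree \(n\ge m^r\). By \eqref{eq:20}, its order is at most
\begin{equation}\label{eq:21}
\prod_{i=1}^r\#A(\F_{q^{n_i}})\le q^{6grm}\le q^{6grn^{1/r}}.
\end{equation}
This proves part (2).

For part (3), the curve \(Y\) is projective, so \(W=Y+\cdots+Y\) is closed and has dimension at most \(r<g\). Geometric simplicity of \(A\) shows that \(Z(W)\) is empty. The order of \(P=P_1+\cdots+P_r\) also satisfies \eqref{eq:21}.

The degree of \(P\) divides the squarefree integer \(n\). If it were smaller than \(n\), then \(P\in A(\F_{q^{n/n_i}})\) for some \(i\). It would follow that
\[
 P_i=P-\sum_{j\ne i}P_j\in A(\F_{q^{n/n_i}}),
\]
contrary to \(\deg P_i=n_i\). Hence \(\deg P=n\).
\end{proof}

For example, let \(Y\) be a smooth projective curve of genus at least two with an \(\F_q\)-point, embedded in its Jacobian \(J\). Part (2) shows that \(Y\times Y\) violates \eqref{eq:4} in the abelian variety \(J\times J\). If the genus is at least three and \(J\) is geometrically simple, part (3) gives the same conclusion for the theta divisor in \(J\).

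\section{A limit for polynomial identities}\label{sec:6}

Identity \eqref{eq:8} gives the exponent \(1/2\) because each of its factors involves half of the parameters. We show that no three-term polynomial identity makes this proportion arbitrarily small.

Assign positive weights \(w_1,\ldots,w_t\), with sum one, to variables \(T_1,\ldots,T_t\). For a nonzero polynomial \(f\), let \(w(f)\) be the total weight of the variables occurring in \(f\). If the variables are specialized to elements of pairwise coprime degrees \(n_i\), with product \(n\), the relevant weights are \(w_i=\log n_i/\log n\). The variables occurring in \(f\) then generate a field of degree \(n^{w(f)}\).

\begin{proposition}[Weight of a factor]\label{thm:6.1}
Let \(k\) be a field, and let \(F,G,H\in k[T_1,\ldots,T_t]\) be nonzero, pairwise coprime polynomials with \(F+G+H=0\). Suppose that \(F/G\) depends on every variable. Then \(FGH\) has an irreducible factor \(f\) with
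\begin{equation}\label{eq:22}
w(f)\ge\frac{1+2\max_iw_i}{3}.
\end{equation}
In particular, \(w(f)>1/3\), and \(w(f)\ge1/2\) if \(t\le4\).
\end{proposition}

\begin{proof}
Choose \(i\) with \(w_i\) maximal, and write \(\deg_i\) for degree in \(T_i\). Put
\[
 \Sigma=\deg_i(FGH),\qquad
 d=\max\{\deg_iF,\deg_iG,\deg_iH\}.
\]
Then \(\Sigma>0\) and \(d\ge\Sigma/3\).

Fix \(j\ne i\), and expand \(F=\sum_sF_sT_j^s\), and likewise \(G\) and \(H\), with coefficients independent of \(T_j\). Since \(F/G\) depends on \(T_j\), the coefficient sequences of \(F\) and \(G\) are not proportional. Hence there are \(s,s'\) such that
\[
 \Delta=F_sG_{s'}-F_{s'}G_s\ne0.
\]
Because \(F+G+H=0\), the corresponding minors for \((F,H)\) and \((G,H)\) equal \(\pm\Delta\). Using a pair that omits a polynomial of largest degree in \(T_i\), we obtain
\begin{equation}\label{eq:23}
\deg_i\Delta\le\Sigma-d.
\end{equation}

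Let \(F^\circ\) be the product, with multiplicities, of the irreducible factors of \(F\) that do not involve \(T_j\). Define \(G^\circ\) and \(H^\circ\) in the same way. Each divides all coefficients of the corresponding polynomial, and therefore divides \(\Delta\). They are pairwise coprime, so \(F^\circ G^\circ H^\circ\mid\Delta\). By \eqref{eq:23}, the irreducible factors of \(FGH\) that do involve \(T_j\) have total degree at least \(d\) in \(T_i\).

Now select an irreducible factor \(f\) of \(FGH\) with probability \(e_f\deg_i(f)/\Sigma\), where \(e_f\) is its multiplicity. It involves \(T_i\) with probability one. For each \(j\ne i\), it involves \(T_j\) with probability at least \(d/\Sigma\ge1/3\). Thus
\[
 \mathbb E\,w(f)\ge w_i+\frac{1-w_i}{3},
\]
which proves \eqref{eq:22}. If \(t\le4\), then \(w_i\ge1/4\).
\end{proof}

The cross-ratio with equal weights attains equality in \eqref{eq:22}. It is therefore optimal among identities in at most four variables. The proposition limits the estimates obtainable by applying Lemma~\ref{thm:2.2} to the factors of an identity. It is not a lower bound for the actual orders of points on \(L\).

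\section{Further questions}\label{sec:7}

The main remaining problem is the correct lower bound on the line. Theorem~\ref{thm:1.1} leaves open whether there is \(c>0\) such that every \(x\) of sufficiently large degree \(n\) satisfies
\[
 \ord(x,1-x)\ge\exp(n^c).
\]
Any such \(c\) is at most \(1/2\). By Theorem~\ref{thm:1.3}, the exponent in a corresponding statement for arbitrary subvarieties must depend on the variety. A more algebraic question is whether the bound in Proposition~\ref{thm:6.1} can be raised to \(1/2\) for any number of variables.

Our constructions require several subfields of coprime degrees. They give no information about extensions of prime degree, or about towers whose degrees are powers of a single prime. Inequality \eqref{eq:4} may still hold in those cases.

Finally, all of our one-dimensional examples lie in translates of tori. It would be interesting to decide whether a fixed curve of genus at least two in an abelian variety can contain a sequence of points of unbounded degree with \(\log\ord P=o(\deg P)\).

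\end{document}
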